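\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\title{Resonant double Hopf bifurcation and chaos\\ in delayed reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near a double Hopf point of a delayed reaction-diffusion system with Neumann boundary condition, the cubic normal form is known to reduce to one of twelve planar unfoldings if six frequency ratios are excluded. In this paper the hypothesis on the frequencies is removed. We find exactly the frequencies and wave numbers for which the reduction always remains valid, and we study the dynamics in the remaining cases. At the resonance $1:2$, the topological entropy of the small solutions grows linearly on an open cone of parameters if and only if the product of the two quadratic coefficients is not a nonnegative real number. Generically, Lorenz attractors are also born when the faster mode is supercritical. At the resonances $1:1$ and $1:3$, Lorenz attractors exist on an open cone for one open set of cubic coefficients, and linear growth of the entropy is impossible for another. These statements concern the full system, not a truncation. As an application, we prove that a delayed Lotka--Volterra predator-prey system has robust strange attractors on an open set of parameters.
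\end{abstract}

\section{Introduction}

At a Hopf bifurcation a pair of characteristic roots crosses the imaginary axis and periodic solutions are born. When two pairs $\pm i\omega_1$, $\pm i\omega_2$ cross together, the two oscillations interact. In the absence of low order resonances, their amplitudes obey, to third order, a planar system with twelve unfoldings \cite{GH,Kuz}. The persistence of the corresponding quasi-periodic tori was proved by Li \cite{Li}.

For reaction-diffusion systems with delay, Du, Niu, Guo and Wei \cite{DNGW} computed this normal form by the method of Faria \cite{Faria}, and obtained the same twelve unfoldings. They assumed that $\omega_1:\omega_2$ is none of $1:1$, $1:2$, $1:3$, $1:4$, $2:3$, $3:4$. Related algorithms for nonlocal and memory-based models are given in \cite{SCW,SPZ}. Du et al.\ also observed numerically a strange attractor in a predator-prey system.

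Resonant double Hopf points have been studied mostly in ordinary differential equations. Periodic solutions, tori and their bifurcations were analyzed by Steen and Davis \cite{SD}, Knobloch and Proctor \cite{KP}, LeBlanc and Langford \cite{LL}, and Broer, Han{\ss}mann and Wagener \cite{BHW}; see \cite{RAM} for a numerical study. Chaos in the three-wave model, a special case of the $1:2$ normal form, was found numerically \cite{WFO} and explained by formal asymptotics \cite{HP}. We know of no earlier proof that a generic $1:2$ point unfolds chaos, and of no criterion for it.

In this paper we allow every frequency ratio. We consider
\begin{equation}\label{rd}
\partial_tu(x,t)=D(\mu)\partial_x^2u(x,t)+f\big(\mu,u(x,t+\cdot)\big),\qquad x\in(0,l\pi),\qquad \partial_xu|_{x=0,l\pi}=0 .
\end{equation}
Here $u\in\R^N$, $\mu$ is a vector of small parameters, and $D(\mu)$ is a positive diagonal matrix. The map $f(\mu,\cdot)$ goes from $C([-r,0],\R^N)$ to $\R^N$, with $r>0$ and $f(\mu,0)=0$. Both $D$ and $f$ are $C^\infty$. Let $\mu=0$ be a double Hopf point with frequencies $\omega_1\le\omega_2$ and wave numbers $n_1,n_2$. We call it \emph{effectively resonant} in the three cases
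\begin{equation}\label{list}
\omega_2=\omega_1;\qquad \omega_2=2\omega_1,\ n_2\in\{0,2n_1\};\qquad \omega_2=3\omega_1,\ n_2\in\{n_1,3n_1\}.
\end{equation}
The natural size of the bifurcating solutions is $|\mu|^\kappa$, where $\kappa=1$ at an effective $1:2$ resonance and $\kappa=1/2$ otherwise. Let $h_M(\mu)$ be the topological entropy of \eqref{rd} on the set of solutions which exist for all $t\in\R$ and satisfy $|u|\le M|\mu|^\kappa$. We call the bifurcation
\begin{itemize}
\item \emph{tame}, if $h_M(\mu)=o(|\mu|)$ for every $M$;
\item \emph{chaotic}, if there are $M,c>0$ such that $h_M(\mu)\ge c|\mu|$ for all small $\mu$ in a nonempty open cone.
\end{itemize}
Our results are the following. In (b) and (c) the resonance is assumed to be unfolded transversally.
\begin{enumerate}
\item[(a)] Outside the list \eqref{list}, the cubic normal form is that of \cite{DNGW} and the bifurcation is always tame. No entry can be removed from the list (Theorems \ref{T1} and \ref{T2}).
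\item[(b)] At an effective $1:2$ resonance with quadratic coefficients $b_1,b_2$, the bifurcation is chaotic if $b_1b_2\notin[0,\infty)$ and tame if $b_1b_2\in[0,\infty)$. If $b_1b_2\notin\R$ and the faster mode is supercritical, Lorenz attractors appear (Theorem \ref{T3}).
\item[(c)] At the other effective resonances, each of the two behaviors occurs for an open set of cubic coefficients (Theorem \ref{T4}).
\end{enumerate}

The proofs use several known ideas. The selection of wave numbers reflects the hidden symmetry of the Neumann problem \cite{CGGKS}. Finding the Shimizu--Morioka system as a rescaled limit is the method of A.~Shilnikov, L.~Shilnikov and Turaev \cite{SST}. Its Lorenz attractor is supplied by a computer-assisted theorem of Capi\'nski, Turaev and Zgliczy\'nski \cite{CTZ}. The criterion in (b) does not depend on that theorem. It uses a shooting argument in the spirit of Hastings and Troy \cite{HT}, and a rigorous version of a slow-fast reduction of the kind used in \cite{HP}.

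To illustrate the results we take the predator-prey system of \cite{DNGW}. We locate a $1:2$ point in closed form and deduce that the system has Lorenz attractors (Theorem \ref{T5}).

Section \ref{S2} fixes the setting, and Section \ref{S3} derives the normal forms. Section \ref{S4} relates their dynamics to that of \eqref{rd}. The effective resonances are treated in Sections \ref{S5} and \ref{S6}, and the example in Section \ref{S7}. The last section lists what remains open.

\section{Eigenfunctions and the Center Manifold}\label{S2}

\subsection{Eigenfunctions}

The phase space is $\mathcal C=C([-r,0],C([0,l\pi],\R^N))$. Let $\gamma_n$ be $\cos(nx/l)$ normalized in $L^2$, and put $\langle u,\gamma_n\rangle=\int_0^{l\pi}u\gamma_n\,dx$. Let $L(\mu)$ be the derivative of $f(\mu,\cdot)$ at $0$. Let $F_2,F_3$ be the second and third derivatives of $f(0,\cdot)$ at $0$, complexified and applied pointwise in $x$. The characteristic matrices are
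\[
\Delta_n(\lambda,\mu)=\lambda I+\frac{n^2}{l^2}D(\mu)-L(\mu)(e^{\lambda\cdot}I),\qquad n=0,1,2,\dots,
\]
and we write $\Delta_n(\lambda)=\Delta_n(\lambda,0)$. We always assume the following.

\medskip\noindent
$(H_1)$ There are distinct pairs $(\omega_1,n_1)$, $(\omega_2,n_2)$ with $0<\omega_1\le\omega_2$ such that $\pm i\omega_j$ are simple roots of $\det\Delta_{n_j}$. No $\det\Delta_n$ has any further root on the imaginary axis.

\medskip\noindent
If $\omega_1=\omega_2$, we label the pairs so that $n_1<n_2$. Put $m=\omega_2/\omega_1$, and let $\lambda_j(\mu)$ be the root of $\det\Delta_{n_j}(\cdot,\mu)$ which continues $i\omega_j$. At an effective resonance we shall also use the transversality condition

\medskip\noindent
$(H_2)$ The map $\mu\mapsto\beta=\big(\re\lambda_1,\ \re\lambda_2,\ \im(\lambda_2-m\lambda_1)\big)$ has rank $3$ at $\mu=0$.

\medskip
Choose columns $q_j$ and rows $\psi_j$ with
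\[
\Delta_{n_j}(i\omega_j)q_j=0,\qquad \psi_j\Delta_{n_j}(i\omega_j)=0,\qquad \psi_j\Delta_{n_j}'(i\omega_j)q_j=1,
\]
and set $\phi_j(\theta)=q_je^{i\omega_j\theta}$ and $\Phi_j=\phi_j\gamma_{n_j}$. If $\omega_1=\omega_2$, then $\Delta_{n_2}-\Delta_{n_1}$ is invertible, so $q_1,q_2$ are linearly independent, and so are $\psi_1,\psi_2$. Hence $\phi_1,\bar\phi_1,\phi_2,\bar\phi_2$ are linearly independent in all cases.

\begin{remark}\label{R1}\rm
Any distinct pairs $(\omega_j,n_j)$ occur, with all other roots in the left half plane. It suffices to take the product of two complex systems. For $n_j=0$ use $w_t=w_{xx}+i\omega_jw$. For $n_j\ge1$ use
\[
w_t=\begin{pmatrix}1&0\\0&4\end{pmatrix}w_{xx}+\frac{n_j^2}{l^2}\begin{pmatrix}3&-4\\4&-4\end{pmatrix}w+i\omega_jw .
\]
Without the last term, the matrix of the $n$th mode has negative trace and determinant $4(n^2-n_j^2)^2/l^4$.
\end{remark}

\subsection{Center Manifold Reduction}

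As in \cite{DNGW}, we use the center manifold theorem \cite{LSW,Wu,FHW}. For any prescribed finite smoothness in $(z,\mu)$, there is a family of locally invariant manifolds through $0$, with coordinates $z=(z_1,z_2)\in\C^2$, which contains all small solutions defined on $\R$. At $\mu=0$ it has the form
\[
W(z)=W^{(1)}(z)+W^{(2)}(z)+\cdots,\qquad W^{(1)}(z)=2\re(z_1\Phi_1+z_2\Phi_2),
\]
with $W^{(i)}$ homogeneous of degree $i$. If all noncritical roots have negative real parts, the manifolds attract nearby solutions with asymptotic phase. The dependence of $D$ on $\mu$ causes no difficulty: the heat semigroup is bounded and analytic, so $e^{tD(\mu)\partial_x^2}$ is smooth in $\mu$ in operator norm, uniformly in $t\ge0$.

The critical eigenfunctions depend smoothly on $\mu$, so we may take the linear part of the reduced equation to be $\dot z_j=\lambda_j(\mu)z_j$. For $k\in\mathbb N_0^4$ write
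\[
z^k=z_1^{k_1}\bar z_1^{k_2}z_2^{k_3}\bar z_2^{k_4},\qquad \varpi_k=(k_1-k_2)\omega_1+(k_3-k_4)\omega_2,\qquad \gamma^k=\gamma_{n_1}^{k_1+k_2}\gamma_{n_2}^{k_3+k_4}.
\]
After a $\mu$-dependent polynomial change of variables, the equation for $z_j$ contains, up to degree five, only monomials with $\varpi_k=\omega_j$. We denote their coefficients at $\mu=0$ by $c_{j,k}$.

\section{Normal Form for an Arbitrary Frequency Ratio}\label{S3}

We compute $c_{j,k}$ by matching coefficients in the invariance equation, as in \cite{Kuz}. Let $W_k$ be the coefficient of $z^k$ in $W$, and define $R_k$ for $|k|=2,3$ by
\begin{equation}\label{Rk}
\sum_kR_kz^k=\tfrac12F_2(W^{(1)},W^{(1)})+F_2(W^{(1)},W^{(2)})+\tfrac16F_3(W^{(1)},W^{(1)},W^{(1)}).
\end{equation}
By conjugation it is enough to consider $\varpi_k\ge0$. The identity $\partial_\theta W=DW\,\dot z$ gives
\[
W_k(\theta)=e^{i\varpi_k\theta}\Big(W_k(0)+\theta\sum_{j:\,\omega_j=\varpi_k}c_{j,k}q_j\gamma_{n_j}\Big).
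\]
Substituting this in \eqref{rd} and taking the $n$th Fourier coefficient, we obtain
\begin{equation}\label{hom}
\Delta_n(i\varpi_k)\langle W_k(0),\gamma_n\rangle+\sum_{j:\,(\omega_j,n_j)=(\varpi_k,n)}c_{j,k}\Delta_n'(i\omega_j)q_j=\langle R_k,\gamma_n\rangle .
\end{equation}
Multiplication by $\psi_j$ yields
\begin{equation}\label{cjk}
c_{j,k}=\psi_j\langle R_k,\gamma_{n_j}\rangle\qquad(\varpi_k=\omega_j).
\end{equation}
These formulas hold for $|k|=2$. They hold for $|k|=3$ whenever the quadratic part of $\dot z$ does not contribute to the coefficient of $z^k$ in $DW^{(2)}\dot z$.

\subsection{Second Order Normal Form}

Resonant quadratic monomials exist only for $m=2$. They are $\bar z_1z_2$ in the first equation and $z_1^2$ in the second, with coefficients
\begin{equation}\label{b12}
b_1=\Gamma\,\psi_1F_2(\bar\phi_1,\phi_2),\qquad b_2=\tfrac12\Gamma\,\psi_2F_2(\phi_1,\phi_1),\qquad \Gamma=\int_0^{l\pi}\gamma_{n_1}^2\gamma_{n_2}\,dx .
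\end{equation}
We have $\Gamma\ne0$ exactly when $n_2\in\{0,2n_1\}$. Thus, except at an effective $1:2$ resonance, there are no quadratic terms at $\mu=0$, and
\begin{equation}\label{W2}
W_k(\theta)=e^{i\varpi_k\theta}\sum_{n:\,\langle\gamma^k,\gamma_n\rangle\ne0}\Delta_n(i\varpi_k)^{-1}\langle R_k,\gamma_n\rangle\gamma_n,\qquad |k|=2 .
\end{equation}
All matrices in this sum are invertible. When $m=2$ and $\Gamma=0$, equation \eqref{hom} leaves a multiple of $\Phi_j$ free in a resonant $W_k$. We have removed it by a substitution $z_j\mapsto z_j+\mathrm{const}\cdot z^k$, which commutes with the linear flow at $\mu=0$ and so preserves the form of the equations.

\subsection{Third Order Normal Form}

Suppose first that there are no quadratic terms. A product of cosines expands in cosines with nonnegative coefficients. By \eqref{Rk} and \eqref{W2}, $R_k$ therefore contains only those $\gamma_n$ which occur in $\gamma^k$. Hence $z^k$ can appear in the equation for $z_j$ only if
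\begin{equation}\label{rule}
\varpi_k=\omega_j\qquad\text{and}\qquad\langle\gamma^k,\gamma_{n_j}\rangle\neq0 .
\end{equation}
Now $\int\gamma_n^2\gamma_{n'}^2\,dx>0$ always, while $\int\gamma_n^3\gamma_{n'}\,dx\ne0$ exactly when $n'\in\{n,3n\}$. Listing the solutions of \eqref{rule}, and including the case of quadratic terms, we get
\begin{equation}\label{nf}
\dot z_j=\lambda_j(\mu)z_j+z_j\big(g_{j1}|z_1|^2+g_{j2}|z_2|^2\big)+P_j(z)+O(|\mu||z|^2+|z|^4),\qquad j=1,2,
\end{equation}
where $P_j$ is given by the following table.
\[
\begin{array}{l|l|l}
\text{case}&P_1&P_2\\ \hline
\text{not in \eqref{list}}&0&0\\
m=2,\ n_2\in\{0,2n_1\}&b_1\bar z_1z_2&b_2z_1^2\\
m=3,\ n_2\in\{n_1,3n_1\}&b_1\bar z_1^2z_2&b_2z_1^3\\
m=1,\ n_2\ne3n_1&b_1\bar z_1z_2^2&b_2z_1^2\bar z_2\\
m=1,\ n_2=3n_1&b_1\bar z_1z_2^2+b_3|z_1|^2z_2+b_4z_1^2\bar z_2&b_2z_1^2\bar z_2+b_5|z_1|^2z_1
\end{array}
\]
Outside the second row, all coefficients are given by \eqref{Rk}, \eqref{cjk} and \eqref{W2}. In the second row we shall need only $b_1$, $b_2$ and $g_{22}$. The quadratic terms vanish on $z_1=0$, so in every row
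\begin{equation}\label{g22}
g_{22}=\psi_2\big\langle\tfrac12F_3(\Phi_2,\Phi_2,\bar\Phi_2)+F_2(\Phi_2,W_{0011})+F_2(\bar\Phi_2,W_{0020}),\,\gamma_{n_2}\big\rangle ,
\end{equation}
with $W_{0011}$ and $W_{0020}$ from \eqref{W2}. The faster mode is supercritical when $\re g_{22}<0$.

There is no further restriction on the coefficients. Choose bounded linear functionals $\zeta_1,\bar\zeta_1,\zeta_2,\bar\zeta_2$ on $C([-r,0],\C^N)$ dual to $\phi_1,\bar\phi_1,\phi_2,\bar\phi_2$. Add to $f$ the term $2\re(v\,\zeta^k)$, where $v\in\C^N$ and $k$ satisfies \eqref{rule}. This changes $c_{j,k}$ by $\psi_jv\,\langle\gamma^k,\gamma_{n_j}\rangle$, and leaves the coefficients of the other monomials of degree at most $|k|$ unchanged. One monomial occurs in both equations only if $m=1$, and then $\psi_1,\psi_2$ are independent. We have proved the following theorem.

\begin{theorem}\label{T1}
Under $(H_1)$, the normal form of \eqref{rd} is \eqref{nf}. For any given linear part, its coefficients take arbitrary complex values as the quadratic and cubic terms of $f$ vary. In particular, $P_1=P_2=0$ for every nonlinearity if and only if the point is not effectively resonant. In that case the amplitudes $r_j=|z_j|$ of the truncation satisfy
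\begin{equation}\label{amp}
\dot r_j=r_j\big(\re\lambda_j+r_1^2\re g_{j1}+r_2^2\re g_{j2}\big),\qquad j=1,2,
\end{equation}
whose nondegenerate cases are the twelve unfoldings of \cite{GH,DNGW}.
\end{theorem}

\section{From the Truncated Normal Form to the Full System}\label{S4}

Let $G=(G_1,G_2)$ be the quadratic part of \eqref{nf} if $\kappa=1$, and its cubic part if $\kappa=1/2$. Put $\mu=\eps\tilde\mu$ and replace $z$ by $\eps^\kappa z$. Then
\begin{equation}\label{scaled}
\dot z_j=i\omega_jz_j+\eps\big[(D\lambda_j(0)\tilde\mu)z_j+G_j(z)+O(\eps^\kappa)\big].
\end{equation}
The estimate holds on bounded sets, together with any prescribed number of derivatives. We are led to the truncated system
\begin{equation}\label{tr}
\dot z_j=\lambda_jz_j+G_j(z),\qquad j=1,2,
\end{equation}
where $\lambda_1,\lambda_2$ now denote arbitrary complex numbers. At an effective resonance, \eqref{tr} commutes with the circle action $(e^{i\chi}z_1,e^{im\chi}z_2)$. The quotient is a three-dimensional \emph{reduced system}, which depends on $\lambda_1,\lambda_2$ only through $\beta$.

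We say that a three-dimensional vector field has a \emph{horseshoe} in the following situation. A cross-section contains a rectangle $I\times J$, and there are disjoint closed intervals $I_0,I_1\subset I$. On each $I_k\times J$ a return map is defined, with continuous positive return time. It takes values in $\R\times\operatorname{int}J$, and it sends the two edges $\partial I_k\times J$ strictly to opposite sides of $I\times J$. This property survives $C^0$-small smooth perturbations of the field. It holds near any transverse homoclinic orbit of a hyperbolic cycle.

We use four published results.

\medskip\noindent
(F1) \cite{Yomdin} If $C^k$ maps $P_i$ of a compact $d$-dimensional manifold converge to $P$ in $C^k$, then their entropies satisfy $\limsup h(P_i)\le h(P)+\frac{2d}{k}\log^+\sup\|DP\|$.

\medskip\noindent
(F2) Continuous flows on compact surfaces have zero entropy \cite{Young}. Passing to the quotient by a commuting action of a compact group does not change the entropy \cite{Bowen}.

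\medskip\noindent
(F3) \cite{Shil} Suppose a smooth three-dimensional vector field has a homoclinic orbit to an equilibrium with eigenvalues $s_0$ and $-s_1\pm is_2$, where $0<s_1<s_0$ and $s_2\ne0$. Then every neighborhood of the loop contains a horseshoe.

\medskip\noindent
(F4) Consider the family
\begin{equation}\label{lim}
X'=Y,\qquad Y'=-aY-XZ,\qquad Z'=X^2-\alpha Z-\nu .
\end{equation}
For $\nu=\alpha$ this is the Shimizu--Morioka system in the variables $(X,Y,Z+1)$. For some $a,\alpha>0$ it has a Lorenz attractor \cite{CTZ}, and we call this vector field $V_L$. We need the following standard properties of such an attractor \cite{ABS,TS}. There is a compact region $\mathcal D$, containing a horseshoe, which some time-$T$ map $P$ sends into its interior. Moreover $P$ is \emph{pseudohyperbolic} on $\bigcap_{k\ge0}P^k(\mathcal D)$: there is a dominated splitting into a uniformly contracted line field and a plane field on which area is uniformly expanded. The trapping property and pseudohyperbolicity persist under $C^1$-small perturbations of $P$.

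\medskip
We say that \eqref{rd} has a \emph{Lorenz attractor} if its flow on the center manifold has an attracting set of positive entropy on which an iterate of a Poincar\'e map is, in suitable coordinates, such a perturbation of $P$. This is the periodically perturbed, or discrete, Lorenz attractor of \cite{TS}. Since area is expanded, every orbit in it has a positive Lyapunov exponent, and it contains no stable cycle. Its existence is an open condition on the parameters. It attracts in $\mathcal C$ if all noncritical roots have negative real parts.

\begin{lemma}\label{L1}
Fix $\omega\ne0$ and a vector field $V$ in $\R^3$, and consider
\[
\dot\xi=\sigma\big(V(\xi)+R(\xi,\chi)\big),\qquad\dot\chi=\omega+R_0(\xi,\chi),\qquad\chi\in S^1=\R/2\pi\mathbb Z .
\]
Let $\sigma>0$ be small, and let $R$, $R_0$ and their first $\xi$-derivatives be small on a sufficiently large compact set.

(i) If $V$ has a horseshoe, there is a compact invariant set near it with entropy at least $c\sigma$, where $c>0$ depends only on $V$.

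(ii) If $V$ is sufficiently $C^1$-close to $V_L$, there is a Lorenz attractor.
\end{lemma}

\begin{proof}
(i) The return maps are defined on $I_k\times J\times S^1$. They keep the crossing property, and their return times are comparable to $1/\sigma$. Take a path in $I\times J\times S^1$ which joins the two edges. For $k=0,1$ it contains a subpath in $I_k\times J\times S^1$ whose image is again such a path. By induction and compactness every one-sided sequence of zeros and ones is an itinerary. So the return map has entropy at least $\log2$ on a compact set. Its suspension has entropy at least $c\sigma$ and maps finite-to-one into the flow, which proves (i).

(ii) With $\chi$ as independent variable, $d\xi/d\chi=(\sigma/\omega)(V+o(1))$ in $C^1$. By Gronwall's inequality, the iterate of order $\lfloor T|\omega|/2\pi\sigma\rfloor$ of the return map to $\chi=0$ is $C^1$-close to the time-$T$ map of $V$. Now apply (F4) and (i).
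\end{proof}

We record how the lemma will be used. Assume $(H_2)$, and suppose that for some $\beta$ the reduced system has a horseshoe away from $z_1=0$ or away from $z_2=0$. Then it has one for all nearby $\beta$. Lemma \ref{L1} applies to \eqref{scaled} for all $\tilde\mu$ in some ball and all small $\eps$, so the bifurcation is chaotic. If the reduced system is close to $V_L$ after a change of coordinates and of time scale, then \eqref{rd} has in addition a Lorenz attractor for all small $\mu$ in an open cone.

\begin{lemma}\label{L2}
Suppose that, for all $\lambda_1,\lambda_2$, system \eqref{tr} has zero entropy on every compact invariant set. Then the bifurcation is tame.
\end{lemma}

\begin{proof}
Suppose $h_M(\mu)\ge c|\mu|$ along a sequence $\mu\to0$, and take $\eps=|\mu|$. Along a subsequence $\tilde\mu$ converges, and the rotations $(e^{i\omega_1/\eps},e^{i\omega_2/\eps})$ converge to a rotation $\mathcal R$. Multiply the bracket in \eqref{scaled} by a fixed smooth cutoff function of $|z|$, equal to $1$ on a ball which contains the solutions counted by $h_M$. The time-$1/\eps$ maps then extend to $S^4=\C^2\cup\{\infty\}$ and have entropy at least $c$.

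Fix $k$ and use a sufficiently smooth center manifold. Passing to the variables $e^{-i\omega_jt}z_j$ shows that these maps converge in $C^k$ to $\mathcal R\circ P$, where $P$ is the time-one map of the cut-off system \eqref{tr}. Apart from rest points, that system is a time change of \eqref{tr}, so $h(P)=0$. As $\mathcal R$ is an isometry commuting with $P$, also $h(\mathcal R\circ P)=0$. The limit map does not depend on $k$, and (F1) gives $c\le\mathrm{const}/k$ for every $k$. Hence $c=0$.
\end{proof}

If $P_1=P_2=0$, the quotient of \eqref{tr} by the action of the two-torus is the planar system \eqref{amp}. So (F2) and Lemma \ref{L2} give the next theorem, which needs no nondegeneracy condition.

\begin{theorem}\label{T2}
If $(H_1)$ holds and the point is not effectively resonant, the bifurcation is tame.
\end{theorem}

\section{Dynamics at an Effective $1:2$ Resonance}\label{S5}

If $b_1\ne0$, we use $b_1z_2$ as a new variable. Then $(b_1,b_2)$ becomes $(1,b)$ with $b=b_1b_2$, and the sign of $\re g_{22}$ is unchanged. Rescaling $z_1$ multiplies $b$ by a positive number. We distinguish three cases.

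\subsection{The Case $b_1b_2\notin\R$}

Conjugating $z_1$ and $z_2$ if necessary, we assume $\im b<0$. This reverses the sense of rotation, which plays no role.

\medskip\noindent
\textbf{Step 1. A rescaled limit.} The resonant monomials have odd degree in $(z_1,\bar z_1)$ in the first equation and even degree in the second. So the normal form up to degree five reads
\[
\begin{aligned}
\dot z_1&=\mathcal A z_1+\mathcal B\bar z_1z_2+O(|z_1|^3+|z|^6),\\
\dot z_2&=\mathcal E z_2+bz_1^2+O\big((|\mu|+|z|)|z_1|^2+|z|^6\big).
\end{aligned}
\]
Here $\mathcal A,\mathcal B,\mathcal E$ are functions of $(|z_2|^2,\mu)$, which at $z_2=0$ equal $\lambda_1$, $1+O(|\mu|)$ and $\lambda_2$. Fix $\rho>0$ and define real functions $\hat\beta_1,\hat\beta_2,\Omega,S,\varphi$ of $\mu$ by
\[
\mathcal A-\tfrac i2\im\mathcal E=\hat\beta_1-i\Omega,\qquad\re\mathcal E=\hat\beta_2,\qquad\rho\mathcal B=Se^{2i\varphi}\qquad\text{at }|z_2|=\rho,
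\]
with $S>0$ and $\varphi$ small. Put
\[
z_1=(q+ip)e^{i(\chi+\varphi-\pi/4)},\qquad z_2=(\rho+w)e^{2i\chi}.
\]
These coordinates cover the region $z_2\ne0$ twice, which affects neither entropy nor attraction. For $|\mu|=O(\rho)$ and $|z_1|,|w|\ll\rho$, we find $\dot\chi=\frac12\im\mathcal E+O(|z_1|^2/\rho+\rho^5)$ and
\begin{equation}\label{qpw}
\begin{aligned}
\dot q&=\hat\beta_1q+(S+\Omega)p+e_1,\\
\dot p&=\hat\beta_1p+(S-\Omega+w)q+e_2,\\
\dot w&=\rho\hat\beta_2+(\hat\beta_2+2\rho^2\re g_{22})w+q^2\im b+e_3,
\end{aligned}
\end{equation}
where
\[
\begin{aligned}
e_1,e_2&=O\big(|wp|+|z_1|^3/\rho\big)+O\big(\rho|wz_1|+\rho^6\big),\\
e_3&=O\big(|pz_1|\big)+O\big(\rho^3|w|+\rho w^2+\rho|z_1|^2+\rho^6\big).
\end{aligned}
\]
The same computation applies to the quadratic system \eqref{tr}. In that case $g_{22}$ and the second $O$-term in each line are absent, $S=\rho$, and $(\hat\beta_1,\hat\beta_2,2\Omega)=\beta$.

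Given $a$, $\nu$ and $0<\sigma\ll\rho$, choose the parameters so that
\begin{equation}\label{par}
\hat\beta_1=-\frac{a\sigma}2,\qquad\hat\beta_2=\frac{\nu\sigma^3}{2\rho^2},\qquad S-\Omega=\frac{a^2\sigma^2}{8\rho}.
\end{equation}
Use the time $\sigma t$ and set
\[
q=q_0X,\qquad p=\frac{\sigma q_0}{2\rho}\Big(Y+\frac a2X\Big),\qquad w=-\frac{\sigma^2}{2\rho}Z,\qquad q_0^2=\frac{\sigma^3}{2\rho|\im b|}.
\]
Without the errors $e_i$, system \eqref{qpw} becomes \eqref{lim} with $\alpha=-2\rho^2\re g_{22}/\sigma$, up to terms $O(\sigma/\rho+|S/\rho-1|)$. In the new variables the errors $e_1,e_2$ are divided by at least a constant times $\sigma^2q_0/\rho$, and $e_3$ is divided by a constant times $q_0^2$. Hence the first $O$-terms contribute $O(\sigma/\rho)$, in $C^1$ on compact sets. We draw two conclusions.

First, in \eqref{tr} take $\rho=1$ and let $\sigma\to0$. The reduced system converges to \eqref{lim} with $\alpha=0$, $\nu=1$ and any prescribed $a$.

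Second, suppose that $\re g_{22}<0$ and that $(H_2)$ holds. In the full system take $a$ and $\nu=\alpha$ from (F4), put $\sigma=2\rho^2|\re g_{22}|/\alpha$, and let $\rho\to0$. The map $\mu\mapsto(\hat\beta_1,\hat\beta_2,2(\Omega-S))$ is $O(\rho)$-close to $\beta(\mu)$ in $C^1$, so \eqref{par} has a solution $\mu=O(\rho)$. Now $q,p,w$ have orders $\rho^{5/2},\rho^{7/2},\rho^3$, and the two divisors above have orders $\rho^{11/2}$ and $\rho^5$. The second $O$-terms thus contribute $O(\rho^{1/2})$ in $C^1$. By Lemma \ref{L1}(ii), system \eqref{rd} has a Lorenz attractor at these values of $\mu$.

\medskip\noindent
\textbf{Step 2. A shooting argument.} We show that \eqref{lim} with $\alpha=0$, $\nu=1$ has a horseshoe for some $a>0$. After reversing time, the system is
\begin{equation}\label{rev}
X''=aX'-ZX,\qquad Z'=1-X^2 .
\end{equation}
At the equilibria $E_\pm=(\pm1,0,0)$ the characteristic polynomial is $s^3-as^2-2$. For $a\ge0$ it has a root $s_0>a$, and the remaining factor is $s^2+(s_0-a)s+s_0(s_0-a)$. So the other roots are nonreal with real part $-(s_0-a)/2$, as required in (F3).

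Let $\Gamma_a$ be the unstable separatrix of $E_+$ on which initially $X<1$, $X'<0$ and $Z>0$. These inequalities persist while $X>0$, and then $X''<0$. Hence $X$ has at least one zero. All zeros of $X$ are simple, because the $Z$-axis is invariant. The open set $\mathcal O=\{X<-1,\ X'<0,\ Z<0\}$ is forward invariant. Therefore
\[
\begin{aligned}
A_1&=\{a\ge0:\ \Gamma_a\text{ enters $\mathcal O$ after exactly one zero of }X\},\\
A_2&=\{a\ge0:\ X\text{ has at least two zeros on }\Gamma_a\}
\end{aligned}
\]
are disjoint and open in $[0,\infty)$.

We claim that $0\in A_2$. For $a=0$ the function $H=X^2+X'^2/Z$ tends to $1$ as $t\to-\infty$, and $H'=-X'^2(1-X^2)/Z^2$. So $H$ decreases and $Z$ increases for all time, and $X^2\le H$ eventually stays below a constant less than $1$. Thus $Z\to\infty$, and $X$ oscillates by Sturm's theorem.

Next, every large $a$ lies in $A_1$. With the time $\tau=at$ and $\tilde Z=aZ$, the system is
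\[
X_{\tau\tau}=X_\tau-a^{-3}\tilde ZX,\qquad \tilde Z_\tau=1-X^2 .
\]
The strong unstable manifold of $E_+$ depends continuously on $a^{-3}$. At $a^{-3}=0$ our branch is $X=1-e^\tau$, $\tilde Z=2e^\tau-\frac12e^{2\tau}$. It has one zero of $X$ and lies in $\mathcal O$ when $e^\tau=5$.

By connectedness there is $a>0$ outside $A_1\cup A_2$. For this $a$, the function $X$ has exactly one zero and $\Gamma_a$ never enters $\mathcal O$.

\medskip\noindent
\textbf{Step 3. The separatrix converges to $E_-$.} After the zero, write $x=-X>0$, and let $T\le\infty$ be the maximal time of existence. If $x$ is bounded, then $Z$ grows at most linearly and $T=\infty$.

Suppose first that $x'$ has no zeros near $T$, so that $x$ is eventually monotone. If $x\to\infty$, then $Z\to-\infty$. This is clear for $T=\infty$, and for $T<\infty$ the linear equation for $x$ could otherwise be solved up to $T$. The orbit would then enter $\mathcal O$. Hence $x$ has a finite limit $x_\infty$, $T=\infty$, and $Z$ is eventually monotone. If $x_\infty=0$, then $Z\to\infty$ and Sturm's theorem gives further zeros. So $x_\infty>0$. Since $(x'-ax)'=-Zx$ and $x$ is bounded, the limit of $Z$ must be $0$. It follows that $x_\infty=1$ and $x'\to0$.

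Suppose now that zeros of $x'$ accumulate at $T$. Put $v=x'/x$, so that $v'=av-v^2-Z$, and
\[
\mathcal V=\ln x-\tfrac12x^2-vZ+\tfrac12av^2-\tfrac13v^3 .
\]
Then $\mathcal V'=(v')^2$. At the zeros of $v$ we have $\mathcal V=\ln x-x^2/2\le-1/2$. Hence $\mathcal V$ is bounded near $T$, and the critical values of $x$ lie in a compact subset of $(0,\infty)$. So $\ln x$ is bounded, $T=\infty$, and $v'$ is square integrable near $\infty$. The primitive $\ln x$ of $v$ being bounded, we get $v\to0$. The Lipschitz function $Z=av-v^2-v'$ then tends to $0$. Its derivative $1-x^2$ is uniformly continuous, so it tends to $0$ as well.

In both cases $\Gamma_a$ connects $E_+$ to $E_-$. It avoids the $Z$-axis, outside which the symmetry $(X,X',Z)\mapsto(-X,-X',Z)$ acts freely. In the quotient it is a homoclinic orbit, and (F3) gives hyperbolic horseshoes, in either direction of time. The itineraries $00$ and $11$ lift to paths which return to the same sheet. So \eqref{lim} has a horseshoe, and by Step 1 so does the reduced system for some $\beta$.

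\subsection{The Case $b_1b_2<0$}

Take $b=-1$ and $\beta=(-1,\delta,2\delta)$ with $\delta>0$ small. Put $z_1=\sqrt Ze^{i\chi}$, $z_2=(x+iy)e^{2i\chi}$ and $\eta=y-\delta$. The reduced system is the three-wave model
\[
\dot x=\delta x+2\eta y-Z,\qquad\dot\eta=(\delta-2x)\eta+\delta^2,\qquad\dot Z=2(x-1)Z .
\]
The region $\eta\ge0$ is forward invariant. We follow an orbit which starts at $Z=\delta^2$, $x=\xi$, $0\le\eta\le\delta$. All estimates are uniform for $\xi$ in a compact subset of $(1,2)\cup(2,3)$.

\medskip\noindent
\textbf{Step 1. The phase $Z\ge\delta^2$.} Let $H=(x-1)^2+Z$. As long as $H$ stays close to $(\xi-1)^2<4$, the variables $x,Z$ are bounded and $x+1$ is bounded below by a positive constant. From
\[
\frac d{dt}\big(\eta\sqrt Z\big)=(\delta-1-x)\,\eta\sqrt Z+\delta^2\sqrt Z
\]
we get $\eta\sqrt Z=O(\delta^2)$, and so $\eta=O(\delta)$. Hence $\dot x=-Z+O(\delta)$ and $\dot H=O(\delta)$. For times $O(|\ln\delta|)$ the orbit therefore follows the parabola $H=(\xi-1)^2$. Along it $Z$ grows exponentially, passes its maximum in bounded time, and decays exponentially. The orbit returns to $Z=\delta^2$ at a time $t_1=O(|\ln\delta|)$, with $x=2-\xi+o(1)$ and $y=O(\delta)$.

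\medskip\noindent
\textbf{Step 2. The phase $Z\le\delta^2$.} Write $x+iy=\varrho e^{i\vartheta}$ with $0<\vartheta<\pi$. Then
\[
\varrho(t_1)=|2-\xi|+o(1),\qquad\dot\varrho=\delta\varrho+O(\delta^2),\qquad\dot\vartheta=-2\varrho\sin\vartheta+O(\delta).
\]
While $\vartheta\ge3\pi/4$ we have $\dot\eta\ge c\eta+\delta^2$ with $c>0$, so this lasts at most a time $O(|\ln\delta|)$. After a further time $O(|\ln\delta|)$ we have $\vartheta=O(\delta)$. Thus, for $t-t_1=O(1/\delta)$,
\[
\frac\delta2\ln\frac{Z(t)}{\delta^2}=\delta\int_{t_1}^t(x-1)\,ds=\big[\varrho-\ln\varrho\big]_{\varrho(t_1)}^{\varrho(t)}+o(1).
\]
Also, $Z$ decreases while $\varrho<1$. So the orbit next meets $Z=\delta^2$, transversally, at $x=\Pi(\xi)+o(1)$, where $\Pi(\xi)>1$ is defined by
\[
\Pi-\ln\Pi=|2-\xi|-\ln|2-\xi| .
\]
At that moment $0<\eta=O(\delta^2)$, because $x$ has been positive and bounded away from $0$ for a time of order $1/\delta$.

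\medskip\noindent
\textbf{Step 3. The horseshoe.} The map $\Pi$ sends each of $(1,2)$ and $(2,3)$ homeomorphically onto $(1,\infty)$. Choose compact intervals $I'\subset(1,2)$ and $I\subset(2,3)$ with
\[
[2,3]\subset\operatorname{int}\Pi(I'),\qquad I'\cup[2,3]\subset\operatorname{int}\Pi(I).
\]
Let $I_0,I_1\subset I$ be the preimages of $I'$ and $I$. Then $\Pi^2$ sends the ends of each $I_k$ strictly to opposite sides of $I$. For small $\delta$, the second iterate of the return map is a horseshoe on $I\times[0,\delta]$.

\subsection{The Case $b_1b_2\ge0$}

Let $b=1$. If $2\beta_1+\beta_2\ne0$, put $s=-\beta_3/(2\beta_1+\beta_2)$. In a rotating frame we may assume $\lambda_1=\beta_1(1+is)$ and $\lambda_2=\beta_2(1-is)$. The function
\[
\mathcal V=\re\big((1-is)\bar z_1^2z_2\big)+(1+s^2)\big(\beta_1|z_1|^2+\tfrac12\beta_2|z_2|^2\big)
\]
satisfies $\partial_{\bar z_1}\mathcal V=(1-is)\dot z_1$ and $\partial_{\bar z_2}\mathcal V=\frac12(1+is)\dot z_2$ along \eqref{tr}. Hence $\dot{\mathcal V}=2|\dot z_1|^2+|\dot z_2|^2$, and every recurrent orbit is an equilibrium in this frame.

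If $2\beta_1+\beta_2=0$, then
\[
\frac d{dt}\big(|z_1|^2-|z_2|^2\big)=2\beta_1\big(|z_1|^2+2|z_2|^2\big).
\]
Either only the origin is recurrent, or we have a first integral. In the latter case its level sets are surfaces modulo the circle action, and (F2) applies.

Finally let $b_1b_2=0$. One of the $z_j$ satisfies a closed linear equation, so on a compact invariant set it vanishes or rotates uniformly. In a rotating frame, the other satisfies a real affine equation with constant coefficients.

In all these cases the entropy is zero, and Lemma \ref{L2} applies. Collecting the three subsections, we obtain the following theorem.

\begin{theorem}\label{T3}
Assume $(H_1)$ and $(H_2)$, with $\omega_2=2\omega_1$ and $n_2\in\{0,2n_1\}$. Let $b_1,b_2,g_{22}$ be given by \eqref{b12} and \eqref{g22}.

(1) If $b_1b_2\notin[0,\infty)$, the bifurcation is chaotic. If $b_1b_2\in[0,\infty)$, it is tame.

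(2) If $b_1b_2\notin\R$ and $\re g_{22}<0$, then \eqref{rd} has a Lorenz attractor for all $\mu$ in an open set whose closure contains $0$.
\end{theorem}

\section{Dynamics at Effective $1:1$ and $1:3$ Resonances}\label{S6}

\subsection{Coefficients which Give Lorenz Attractors}

Set $b_3=b_4=b_5=0$ if these are present. In the coordinates
\[
\xi=(u_1,u_2,\vartheta)=\big(\ln|z_1|,\ \ln|z_2|,\ \arg z_2-m\arg z_1\big)
\]
the reduced vector field is $\big(\re N_1,\ \re N_2,\ \im(N_2-mN_1)\big)$, where
\[
N_j=\lambda_j+g_{j1}e^{2u_1}+g_{j2}e^{2u_2}+b_jE_j,\qquad
(E_1,E_2)=\begin{cases}(e^{2u_2+2i\vartheta},\ e^{2u_1-2i\vartheta}),&m=1,\\ (e^{u_1+u_2+i\vartheta},\ e^{3u_1-u_2-i\vartheta}),&m=3.\end{cases}
\]
These fields form a real vector space, and every $1$-jet at $\xi=0$ is attained in it. Indeed, we can fix the $\vartheta$-derivative by means of $b_1,b_2$, then the $u_k$-derivatives by means of $g_{1k},g_{2k}$, and then the value by means of $\beta$.

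We single out a field $V_0=Q(\xi,\xi)+O(|\xi|^3)$, with $Q$ symmetric and bilinear. Take $\lambda_1=\lambda_2=0$, and write $w=u_1-u_2$, $v_1=(1,1,1)$, $v_3=Q(v_1,v_1)$ and $v_2=-2Q(v_1,v_3)$.

\medskip\noindent
\textbf{Case $m=1$.} Take $N_1=E_1-e^{2u_2}$ and $N_2=e^{2u_1}-E_2$. Then
\[
Q(\xi,\xi)=(-2\vartheta^2,\ 2\vartheta^2,\ 4\vartheta w),\qquad v_3=(-2,2,0),\qquad v_2=(0,0,16).
\]

\noindent
\textbf{Case $m=3$.} Take $N_1=E_1-\frac12e^{2u_1}-\frac12e^{2u_2}$ and $N_2=-3E_2+\frac92e^{2u_1}-\frac32e^{2u_2}$. Then
\[
Q(\xi,\xi)=\big(-\tfrac12(w^2+\vartheta^2),\ \tfrac32\vartheta^2-\tfrac92w^2,\ 6\vartheta w\big),\qquad v_3=(-\tfrac12,\tfrac32,0),\qquad v_2=(0,0,12).
\]

In both cases $v_1,v_2,v_3$ form a basis. For $\xi=xv_1+yv_2+\zeta v_3$ we have
\[
Q(\xi,\xi)=x^2v_3-x\zeta v_2+O(\zeta^2+|y||\xi|).
\]
Take $a,\alpha$ from (F4) and a small $\delta>0$. Add to $V_0$ a field of the same space, with coefficients $O(\delta^2)$, whose $1$-jet is
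\[
\delta^2y\,v_1-a\delta^4y\,v_2-\alpha(\delta^4\zeta+\delta^{10})v_3 .
\]
Put $(x,y,\zeta)=(\delta^5X,\delta^7Y,\delta^6Z)$ and use the time $\delta^4t$. The three equations are divided by $\delta^9$, $\delta^{11}$ and $\delta^{10}$, and all terms which we have not displayed are $O(\delta^{12})$. The reduced system therefore equals $V_L+O(\delta)$ in $C^1$ on compact sets.

Now fix a small $\delta$. The reduced system stays close to $V_L$ when $\beta$ and all cubic coefficients, including $b_3,b_4,b_5$, are varied slightly. So the argument after Lemma \ref{L1} applies to an open set of coefficients.

\subsection{Coefficients which Give a Tame Bifurcation}

Let the coefficients of $G$ be within $\eta$ of those of $-|z|^2z$. We fix a small $\delta$ and then take $\eta\ll\delta^2$. We show that \eqref{tr} has zero entropy for all $\lambda_1,\lambda_2$.

Let $\Lambda\ne\{0\}$ be the compact support of an ergodic measure. It is the closure of a recurrent orbit. By homogeneity we may rescale so that $\max_\Lambda|z|=1$. With $s_j=|z_j|/|z|$, we have on this orbit
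\begin{align}
\frac d{dt}\ln|z|&=\beta_1s_1^2+\beta_2s_2^2-|z|^2+O(\eta),\label{rad}\\
\frac d{dt}s_2^2&=2(\beta_2-\beta_1)s_1^2s_2^2+O(\eta s_1s_2).\label{ang}
\end{align}

\noindent
\textbf{Case 1: $|\beta_1-\beta_2|\le\delta$.} Evaluating \eqref{rad} at a point of $\Lambda$ with $|z|=1$ gives $\beta_j=1+O(\delta)$. Recurrence then gives $|z|=1+O(\delta)$ on $\Lambda$. The time-one map of \eqref{tr} is the rotation $(e^{i\im\lambda_1},e^{i\im\lambda_2})$ composed with a map which is $O(\delta)$-close in $C^1$ to the time-one map of $\dot z=z-|z|^2z$. For the unperturbed maps the unit sphere is normally attracting, and the rotations form a compact set. By the persistence theorem \cite{HPS}, the maximal invariant set in a fixed neighborhood of the sphere is a graph over it. This graph contains $\Lambda$ and is invariant under the flow and the circle action. Its quotient is a surface, so the entropy is zero by (F2).

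\medskip\noindent
\textbf{Case 2: $|\beta_1-\beta_2|>\delta$.} By \eqref{ang} and recurrence, $s_j=O(\eta/|\beta_1-\beta_2|)$ along the orbit for one index $j$. Let $k$ be the other index. As before, \eqref{rad} gives $\beta_k=1+O(\eta)$ and $|z|=1+O(\eta)$ on $\Lambda$. Write $z_k=\varrho e^{i\omega_k\chi}$ and $z_j=\zeta e^{i\omega_j\chi}$. Along the orbit, the Jacobian of the autonomous system for $(\varrho,\zeta)$ is
\[
\operatorname{diag}(-2,\ \beta_j-1+i\Omega)+O(\eta/\delta),
\]
where $\Omega$ is a real constant and $|\beta_j-1|\ge\delta/2$. The variational equation thus has an exponential dichotomy on $\R$. Its bounded solution $(\dot\varrho,\dot\zeta)$ must vanish. So $\Lambda$ lies in one orbit of the circle action, and the entropy is zero.

\medskip
Together with Lemma \ref{L2}, this proves the following theorem.

\begin{theorem}\label{T4}
For each effective $1:1$ or $1:3$ resonance there are nonempty open sets $\mathcal U_1,\mathcal U_2$ of cubic coefficients of \eqref{nf} such that the following holds under $(H_1)$ and $(H_2)$.

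(1) For coefficients in $\mathcal U_1$ the bifurcation is chaotic, and \eqref{rd} has a Lorenz attractor for all small $\mu$ in an open cone.

(2) For coefficients in $\mathcal U_2$ the bifurcation is tame.
\end{theorem}

\begin{remark}\rm
By Remark \ref{R1} and Theorems \ref{T1}--\ref{T4}, a chaotic bifurcation with prescribed frequencies and wave numbers exists if and only if they belong to the list \eqref{list}. This is also true for two-parameter families, the setting of \cite{DNGW}. To obtain a cone we used $(H_2)$ only to ensure that the range of $D\beta(0)$ meets a certain open subset of $\R^3$. An open set of planes does so.
\end{remark}

\section{Application to a Diffusive Predator-Prey Model with Delay}\label{S7}

\subsection{Model and the Existence of a $1:2$ Resonance}

The model studied in \cite{DNGW}, whose kinetics were analyzed in \cite{SW}, is
\begin{equation}\label{pp}
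\begin{aligned}
X_t&=d_1X_{xx}+X\big[r_1-a_{11}X(x,t-\tau)-a_{12}Y\big],\\
Y_t&=d_2Y_{xx}+Y\big[-r_2+a_{21}X-a_{22}Y\big],
\end{aligned}
\end{equation}
with positive constants and Neumann boundary condition. Let $(X^*,Y^*)$ be the positive equilibrium, and put
\[
A=a_{22}Y^*,\qquad B=a_{12}a_{21}X^*Y^*,\qquad C=a_{11}X^*,\qquad K=a_{21}X^* .
\]
All positive values with $K>A$ occur: take $X^*=Y^*=1$, $r_1=C+B/K$ and $r_2=K-A$. With $X=X^*(1+u_1)$ and $Y=Y^*(1+u_2)$, the spatially homogeneous solutions satisfy
\begin{equation}\label{log}
\frac d{dt}\ln(1+u_1)=-Cu_1(t-\tau)-\frac BKu_2,\qquad\frac d{dt}\ln(1+u_2)=Ku_1-Au_2 .
\end{equation}
Hence $\det\Delta_0(\lambda)=(\lambda+A)E(\lambda)$, where
\[
E(\lambda)=\lambda+Ce^{-\lambda\tau}+\frac B{\lambda+A}.
\]

Let $c=(11-\sqrt{21})/10$, and choose
\begin{equation}\label{point}
\tau=\pi+\arccos c,\qquad A=\frac{2c-1}{\sqrt{1-c^2}},\qquad B=\frac{c(1+A^2)}{1-c},\qquad C=\frac A{1-c}.
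\end{equation}
Numerically, $(\tau,A,B,C)\approx(4.01562,\ 0.36964,\ 2.03604,\ 1.03177)$. Since $e^{-i\tau}=-c+i\sqrt{1-c^2}$, substitution gives $E(i)=0$. The real and imaginary parts of $E(2i)=0$ both reduce to $c(1+A^2)=(1-2c^2)(4+A^2)$. This is equivalent to $(c+1)(5c^2-11c+5)=0$, which holds.

To locate the other roots, keep $A,B,C$ fixed and increase the delay from $0$, where all roots have negative real parts. A root $i\omega$ must be a zero of
\[
|i\omega(i\omega+A)+B|^2-C^2|i\omega+A|^2=(\omega^2-1)(\omega^2-4),
\]
and it crosses in the direction given by the sign of the derivative of this polynomial at $|\omega|$ \cite{CG}. So roots cross to the left at $\pm i$, for delays in $\tau+2\pi\mathbb Z$, and to the right at $\pm2i$, for delays in $\tau+\pi\mathbb Z$. As $\pi<\tau<2\pi$, one pair enters the right half plane at the delay $\tau-\pi$, and it leaves through $\pm i$ at the delay $\tau$. Thus at \eqref{point} all roots of $E$ other than $\pm i,\pm2i$ have negative real parts.

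For $n\ge1$ and $\re\lambda\ge0$, the characteristic equation reads
\[
\lambda+\frac{d_1n^2}{l^2}+\frac B{\lambda+A+d_2n^2/l^2}=-Ce^{-\lambda\tau}.
\]
If $d_1>l^2C$, the real part of the left side exceeds $C$, so there is no such root. Finally,
\[
E'(i)\approx5.0195-2.0124i,\qquad E'(2i)\approx2.1903+4.2542i .
\]
So $(H_1)$ holds with $\omega_1=1$, $\omega_2=2$ and $n_1=n_2=0$, and the resonance is effective. All decimals in this section are rounded values of explicit expressions in $c$.

Take $\mu$ to be the increment of $(A,B,C)$, and write $s_j=1/(A+ji)$. The gradient of $\lambda_j$ is $(Bs_j^2,\,-s_j,\,-e^{-ji\tau})/E'(ji)$. This gives
\[
D\beta(0)\approx\begin{pmatrix}-0.1534&-0.1164&0.1629\\-0.0767&0.0813&0.1998\\0.6558&-0.1944&0.2363\end{pmatrix},\qquad\det D\beta(0)\approx-0.0325 .
\]
Hence $(H_2)$ holds.

\subsection{Normal Form and Strange Attractors}

We replace the constant $\gamma_0$ by $1$, which multiplies $b_1b_2$ and $g_{22}$ by a positive number. The eigenvectors are
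\[
q_j=(1,Ks_j)^T,\qquad\psi_j=(1,-Bs_j/K)/E'(ji).
\]
With products taken componentwise, \eqref{log} reads
\[
\dot u-L(0)u(t+\cdot)=\frac d{dt}\Big(\frac{u^2}2-\frac{u^3}3+\cdots\Big).
\]
Matching coefficients as in Section \ref{S3}, we get $b_1=i\psi_1(\bar q_1q_2)$, $b_2=i\psi_2(q_1^2)$, and
\[
W_{0011}=0,\qquad W_{0020}(0)=2i\Delta_0(4i)^{-1}q_2^2,\qquad g_{22}=2i\psi_2\big(\bar q_2W_{0020}(0)-q_2^2\bar q_2\big).
\]
Explicitly,
\[
\begin{aligned}
b_1b_2&=-\frac{(1-BK|s_1|^2s_2)(1-BKs_1^2s_2)}{E'(i)E'(2i)},\\
g_{22}&=\frac{2i}{E'(2i)}\left[\frac{2i(1-BKs_2^2s_4)(1-BK|s_2|^2s_4)}{E(4i)}-1+BK^2|s_2|^2s_2s_4\right],
\end{aligned}
\]
where $E(4i)\approx-0.9210+3.8535i$. Both are quadratic polynomials in $K$:
\[
\begin{aligned}
-b_1b_2&\approx(0.0292-0.0253i)+(0.0232-0.0042i)K+(0.0281+0.0105i)K^2,\\
\re g_{22}&\approx-0.167+0.008K-0.016K^2 .
\end{aligned}
\]
For every $K>0$ we thus have $\re(b_1b_2)<0$ and $\re g_{22}<0$. Moreover, $\im(b_1b_2)$ has exactly one positive zero $K_0\approx1.76$. Theorem \ref{T3} now gives the following result.

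\begin{theorem}\label{T5}
Let $\tau,A,B,C$ be given by \eqref{point}, and let $K>A$, $d_1>l^2C$ and $d_2>0$. Then \eqref{pp} undergoes a chaotic $1:2$ double Hopf bifurcation at $(X^*,Y^*)$. If $K\ne K_0$, this point lies in the closure of an open set of parameters $(r_i,a_{ij})$ for which \eqref{pp} has a Lorenz attractor. The attractor consists of positive solutions and attracts a neighborhood in the full phase space.
\end{theorem}

For arbitrary $d_1,d_2>0$ the same invariant sets exist among the spatially homogeneous solutions, and the Lorenz attractors attract within that class.

\section{Concluding Remarks}

We have replaced the non-resonance hypothesis of \cite{DNGW} by the optimal one, namely that the point is not in the list \eqref{list}. At an effective $1:2$ resonance the single number $b_1b_2$ decides whether the bifurcation is chaotic. It can be read off from the linear and quadratic terms of the model.

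Some questions remain. Tameness does not exclude positive entropy of order $o(|\mu|)$, such as may come from the breakdown of tori. At the resonances $1:1$ and $1:3$ we have not determined the boundary between tame and chaotic coefficients. A double root of a single characteristic equation is excluded by $(H_1)$, as it is in \cite{DNGW}. Finally, Theorem \ref{T5} concerns parameters near \eqref{point}. It does not verify the particular attractor simulated in \cite{DNGW}, which lies near a double Hopf point with frequency ratio about $2.14$.

\end{document}
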